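# The Exact Low-Density Law of Carrier-Carrier Dephasing

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the decay of the interband polarization in a two-band semiconductor after a weak pulse has excited the electron-hole continuum. We work from the many-body Schrödinger equation with the long-range Coulomb interaction, without a Born, random phase or Markov approximation. We prove that at low pair density $n$, in $d=2$ or $3$ dimensions and in the thermodynamic limit, the polarization equals its linear-response value times $\exp[-nt^d\Gamma]$ at times of order $n^{-1/d}$. The coefficient $\Gamma$ is obtained to all orders in the Coulomb coupling. The dephasing rate of continuum pairs at ultralow density is therefore proportional to $n^{1/3}$ in bulk and to $n^{1/2}$ in a quantum well. Closed forms for the bulk coefficient are given at weak and strong coupling.

## I. Introduction

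The density dependence of optical dephasing is a standard test of theories of Coulomb scattering. Photon echoes in bulk GaAs decay at a rate that grows roughly as $n^{1/3}$ [2,4]. For quantum wells, an exponent near $1/2$ was reported in Ref. 3 and one near $1/3$ in Ref. 5.

Setlur and Chang [1] expanded the dynamically screened collision terms in powers of the pump field. They obtained a rate linear in $n$ at ultralow density, and a fitted exponent $0.48$ at higher density. A Boltzmann treatment instead predicts a rate independent of density [9]. Quantum kinetic calculations with a two-time screened interaction in the random phase approximation (RPA) reproduce the measured trend numerically [4,5,8].

The work closest to ours is that of Refs. 6 and 7, to which the idea of a decay cubic in time on the scale $n^{-1/3}$ is due. Gurevich, Muradov and Parshin [6] treated a pair quasiclassically in a random Coulomb field. El Sayed, Bányai, Haug and coworkers [7] used second-order quantum kinetics with the bare potential at early times. Related eikonal methods are used for plasmas [10].

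These approaches leave the true low-density law unsettled. At the dephasing time all orders in the pump field contribute equally. The Born parameter does not become small as $n\to0$. Finally, the carriers that produce the field are created coherently, in neutral pairs, and move as fast as the pair they dephase.

We treat all of these effects exactly and prove that

$$p_t(k)\simeq p^{\rm lin}_t(k)\,\exp[-nt^d\,\Gamma(v_k)].\tag{1}$$

The precise statement is in Sec. II E. What is new is the derivation from the Hamiltonian in an arbitrarily large sample, and the exact coefficient. The coefficient differs from that of a field of independent static charges even at lowest order.

## II. Two-Band Equations of Motion

Consider spinless electrons and holes on a periodic lattice of $L^d$ sites, with $\hbar$ and the lattice constant equal to one. The bands are $\alpha\epsilon(k)$ and $\beta\epsilon(k)$, where

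$$\epsilon(k)=m^{-1}\sum_i(1-\cos k_i),\qquad v_k=\nabla\epsilon(k).$$

Here $m$ is the reduced mass, $\alpha=m/m_e$ and $\beta=m/m_h=1-\alpha$. In the frame rotating at the gap frequency,

$$H=H_0+\tfrac12\sum_{x,y}V_L(x-y):\!\rho_x\rho_y\!:+\sqrt n\sum_x[\mathcal E(t)e_x^\dagger h_x^\dagger+{\rm h.c.}].\tag{2}$$

$H_0$ is the band energy and $\rho_x=e_x^\dagger e_x-h_x^\dagger h_x$. The interaction $V_L$ is the Ewald periodization of $V(r)=g/|r|$, with $g=e^2/\epsilon_0>0$ and any fixed finite value at $r=0$.

The state $\Psi_t$ starts from the vacuum. The polarization is $p_t(r)=\langle\Psi_t,h_0e_r\Psi_t\rangle$. Up to a factor $i$, its Fourier transform is the function $g_{he}$ of Ref. 1.

In linear response $p_t^{\rm lin}=\sqrt n\,\varphi_t$, where on the infinite lattice

$$i\dot\varphi_t=(\epsilon-V)\varphi_t+\mathcal E(t)\delta_{r,0}.\tag{3}$$

We assume band-to-band excitation. That is, $\mathcal E$ is a fixed Schwartz function whose spectrum lies in a closed interval of the band containing no critical value of $\epsilon$ and no eigenvalue of $\epsilon-V$. It is normalized so that $\|\varphi_t\|\to1$. With $\ell=n^{-1/d}$, we switch the field on only for $|t|\le\sqrt\ell$, which changes $\varphi_t$ by less than any power of $n$.

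We need one result on two-body scattering, due to Tadano [11]. Every state in such an energy interval evolves as $Je^{-it\epsilon}\varphi_+ +o(1)$ for some $\varphi_+$ of the same norm. The operator $J$ multiplies $e^{ikr}$ by $e^{i\lambda(r,k)}$, where $\partial_r^a\partial_k^b\lambda=O(|r|^{1/2-|a|})$. Stationary phase then gives, for bounded continuous $f$ and $t\to\infty$,

$$\|[f(r/t)-f(v_k)]\varphi_t\|\to0,\qquad |\varphi_t(k)|^2\frac{d^dk}{(2\pi)^d}\to d\mu(k)\ \text{ weakly}.\tag{4}$$

The outgoing momentum distribution $\mu$ is even and absolutely continuous.

All limits below are $n\to0$ and $L/\ell\to\infty$, **with no relation between the two rates**. We use scaled variables $X=x/\ell$ and $s=t/\ell\le S$, with $S$ fixed. Carrier $j$ has position $X_j$ and sign $\sigma_j$, which is $+$ for electrons and $-$ for holes. Constants $C$ do not depend on $n$ or $L$.

By Eq. (4) we may cut $\varphi_t$ off smoothly at $|r|\sim C\ell$. It then obeys Eq. (3) on the periodic lattice up to $o(1/\ell)$.

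### A. Local Carrier Numbers

Let $U$ be generated by $H_0$ plus any real, possibly time-dependent, function of the carrier positions. If $F$ is also a function of the positions, only hopping changes it. The Schwarz inequality gives

$$|d\langle F\rangle/dt|\le\langle\mathcal DF\rangle,\qquad \mathcal DF=\frac1{2m}\sum_{\rm hops}|\Delta F|,\tag{5}$$

where the sum runs over nearest-neighbor hops of a single carrier. Bounds of this type are familiar for lattice bosons [12]. We draw three consequences.

*Moments.* Put $\mathcal N_X=1+\sum_j(1+|X-X_j|)^{-d-1}$. We omit the center $X$ when it is clear. Since $\mathcal D\mathcal N^p\le C_p\mathcal N^p/\ell$,

$$\|\mathcal N^pU\Upsilon\|\le C_p\|\mathcal N^p\Upsilon\|,\qquad \|\mathcal N^p\Psi_t\|\le C_p.\tag{6}$$

For the second bound, note that the pump adds at most

$$C|\mathcal E|\Big[n\sum_x(1+|x|/\ell)^{-d-1}\Big]^{1/2}\langle\mathcal N^p\rangle\le C|\mathcal E|\langle\mathcal N^p\rangle$$

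to $d\langle\mathcal N^p\rangle/dt$, again by the Schwarz inequality. We call a family of vectors $\Upsilon$ *tame* if every $\|\mathcal N^p\Upsilon\|$ stays bounded.

*Finite speed.* Let $c=1+d/m$. Suppose that a tame vector has asymptotically no carriers within $2c\tau$ of a bounded set $B$. Then $B$ stays asymptotically empty for a scaled time $\tau$.

To see this, take $F=\sum_je^{-\lambda\,{\rm dist}(X_j,B)}$ with $\lambda\ge1$. Initially $\langle F\rangle\le Ce^{-2c\tau\lambda}+o(1)$, and by Eq. (5) it grows by at most a factor $e^{c\tau\lambda}$. Now let $\lambda\to\infty$.

*Exchange terms.* Let $\psi$ be a hole orbital of bounded norm and extent $O(\ell)$, whose momentum distribution is asymptotically at most $C\mu$. Its annihilation operator satisfies

$$\|h(\psi)\Psi_t\|\to0.\tag{7}$$

Indeed, take $K$ translates of $\psi$ by fixed, widely separated lattice vectors. They are nearly orthogonal by the Riemann–Lebesgue lemma. Translation invariance and Bessel's inequality give $K\|h(\psi)\Psi_t\|^2\le C\langle\mathcal N\rangle$, and $K$ is arbitrary.

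### B. Nonequilibrium Screening Field

Screening is the response of distant carriers, so we bound their field directly.

Let $G$ be the Ewald potential in scaled units. Let $\zeta$ be a smooth radial cutoff, equal to 1 for $|X|\le1$ and 0 for $|X|\ge2$. For $M\ge1$ define

$$G^M=G-\frac{\zeta(X/M)}{|X|},\qquad E^M(X)=\sum_j\sigma_j\nabla G^M(X-X_j).$$

Derivatives of $G^M$ of order $i\ge1$ are $O((M+|X|)^{-1-i})$.

In three dimensions $\nabla\nabla G^M=\mathcal R\eta_M$. Here $\eta_M=M^{-3}\eta(X/M)$ is smooth with compact support, and $\mathcal R$ is the Fourier multiplier $-4\pi\,q\otimes q/q^2$. By the Calderón–Zygmund theorem [13], $\mathcal R$ is bounded on $L^p$ for $1<p<\infty$, uniformly in the size of the torus.

Write $E_*^M$ for the maximum of $|E^M|$ on a fixed ball. We claim that

$$\langle (E^1_*)^4\rangle\le C,\tag{8}$$

$$\|E_*^M\Psi_{s\ell}\|\le \frac CM+C\int_0^s\|J^M\Psi_{u\ell}\|\,du+o(1).\tag{9}$$

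Here $J^M=\sum_j\sigma_j\eta_M(X_j)v_j$, with $v_j$ the velocity operator of carrier $j$. The integral is absent for $d=2$.

The pump commutes with $\rho_x$ and so does not change $E^M$. Apply Eq. (5) to $F=\int|E|^4d^dX$, with $E=E^1$. Taylor's formula gives

$$\mathcal DF\le\frac C\ell\sum_j\big|(\nabla\nabla G^1*|E|^2E)(X_j)\big|+\frac C{\ell^2}\int\mathcal N_X(1+|E|^3)\,d^dX .$$

The sum is at most $C\|\mathcal N\|_4\|E\|_4^3$, with norms taken in $X$. For $d=2$ this follows from the decay of the kernel. For $d=3$ it follows from $\sum_j|\eta(X-X_j)|\le C\mathcal N_X$ and the $L^{4/3}$ bound on $\mathcal R$. Hence $\mathcal DF\le C\ell^{-1}(F+\int\mathcal N_X^4)$, and $\langle F\rangle$ is bounded per unit volume.

Next,

$$i\ell[H,E^M(X)]=-\sum_j\sigma_j\nabla\nabla G^M(X-X_j)\,v_j$$

up to a remainder with an integrable kernel, which is $O(1/\ell)$ on $\Psi_t$. For $d=2$ the main term has norm at most $C/M$ on $\Psi_t$, by Eq. (6). For $d=3$ it is $\mathcal R$ applied to the smoothed current, and Plancherel's theorem bounds its spatial root mean square by $C\|J^M\Psi_t\|+o(1)$. We integrate this in time.

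Finally, $E_*^M$ is controlled by the mean square of $E^M$ on the ball and by $\max|\nabla\nabla E^M|$. The latter has $L^p$ norm $O(1/M)$ in the state $\Psi_t$ for every $p$. Translation invariance now gives Eqs. (8) and (9).

### C. Collision Terms due to the Coulomb Interaction

Instead of truncating the hierarchy of Green functions, we follow the vector $a_x=n^{-1/2}e_x\Psi_t$. Put $\Phi_x=\sum_zV_L(x-z)\rho_z$ and $\mathsf H=\alpha\epsilon_x+H+\Phi_x$, where $\epsilon_x$ acts on the label $x$. This operator is self-adjoint, and

$$(i\partial_t-\mathsf H)a_x=\mathcal E\,h_x^\dagger\Psi_t .$$

We compare $a_x$ with vectors $b_x=\sum_yh_y^\dagger\Xi_{xy}$, where $|x-y|\le C\ell$. The anticommutation relations give

$$(i\partial_t-\mathsf H)b_x=\sum_yh_y^\dagger\big[i\partial_t-\alpha\epsilon_x-\beta\epsilon_y+V_L(x-y)-H-\Phi_x+\Phi_y\big]\Xi_{xy}+\sqrt n\,\mathcal E^*\sum_ye_y\Xi_{xy}.\tag{10}$$

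With $\mathcal N$ centered at $x/\ell$, and for $f$ of bounded support,

$$\|b_x\|^2\le C\sum_y\|\mathcal N^{1/2}\Xi_{xy}\|^2,\qquad \Big\|\mathcal N^{1/2}\sum_jf(X_j-x/\ell)\Psi_t\Big\|^2\le \frac C{\ell^{d}}\sum_r|f(r/\ell)|^2 .\tag{11}$$

The first bound holds because each amplitude of $b_x$ is a sum of at most $C\mathcal N$ terms. For the second, use the Schwarz inequality in $j$ and average $x$ over a cube of side $\ell$.

*During the pulse* take $b^0_x=\sum_y\varphi_t(x-y)h_y^\dagger\Psi_t$. The source terms of $a_x$ and $b_x^0$ cancel. Split $\Phi_x-\Phi_y$ into near and far parts, with $M=1$. By Eqs. (8) and (11) the remaining terms are $O(\ell^{-1}\sqrt{\ln\ell}+\sqrt n|\mathcal E|)$.

Thus $\|a_x-b_x^0\|\to0$ at $t=\sqrt\ell$. By Eq. (7) and number conservation, $\|a_x\|\to1$ from then on. So $n$ is asymptotically the pair density.

*After the pulse* we exclude close encounters. Choose a smooth $q(X)\in[0,1]$ that vanishes near the origin and equals 1 for $|X|\ge1$. A point has zero capacity for $d\ge2$, so

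$$\kappa^2=\int\big(|\nabla q|^2+|1-q|^2\big)d^dX$$

can be made arbitrarily small. Set

$$Q_{xy}=\prod_jq(X_j-x/\ell)\,q(X_j-y/\ell),\qquad \Xi_{xy}=\varphi_t(x-y)\,Q_{xy}\Upsilon_t^{\xi}.$$

The label $\xi=(X,v)=((\beta x+\alpha y)/\ell,\ (x-y)/t)$ gives the birthplace and relative velocity of the pair. We require $i\partial_t\Upsilon^\xi=(H+Y^\xi)\Upsilon^\xi$ at fixed $\xi$, with $Y^\xi$ a function of the positions.

Suppose either that $\Upsilon^\xi=\Psi$, or that $t/\ell$ is bounded below and $\Upsilon^\xi$ is tame together with two derivatives in $\xi$. Then

$$(i\partial_t-\mathsf H)b_x=\sum_yh_y^\dagger\varphi_t(x-y)Q_{xy}(Y^\xi-\Phi_x+\Phi_y)\Upsilon^\xi+\ell^{-1}R_x,\tag{12}$$

where

$$\|R_x\|\le C\sup_y\|\mathcal N^{1/2}D_{xy}\Upsilon^\xi\|+o(1),\qquad D_{xy}=\sum_j\big[|\nabla q|(X_j-x/\ell)+|\nabla q|(X_j-y/\ell)\big].$$

To verify this, expand Eq. (10). Terms acting on $\varphi_t$ alone cancel by Eq. (3). Hops that change $Q_{xy}$, including those in $[H_0,Q_{xy}]$, give the term with $D_{xy}$ by the Schur test. First derivatives acting on $\xi$ combine into

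$$i\,Q_{xy}\,[(v_k-r/t)\varphi_t]\cdot(\alpha\nabla_x-\beta\nabla_y)\Upsilon^\xi,$$

which is $o(1/\ell)$ by Eq. (4). All second differences are $O(\ell^{-2})$.

As a first application take $\Upsilon^\xi=\Psi$ and $Y^\xi=0$. The sum in Eq. (12) is at most $C_q/\ell$. By Eq. (11), both $\|R_x\|$ and $\|b_x-b_x^0\|$ are at most $C\kappa+o(1)$. At $t=s_0\ell$, Duhamel's formula therefore gives $\|a_x-b_x^0\|\le C\kappa+C_qs_0+o(1)$. Since $\kappa$ is arbitrary,

$$\varepsilon(s_0)\equiv\limsup\|a_x-b_x^0\|_{t=s_0\ell}\to0\quad\text{as }s_0\to0.\tag{13}$$

The same holds with electrons and holes interchanged.

### D. Free Flight of the Carriers

We now show that the carriers move on straight lines during the dephasing time.

*Phase-space description.* Let $\varpi$ be a real, normalized, smooth bump of radius $\sqrt\ell$. The Husimi transform

$$(\mathsf T\psi)(y,k)=\sum_x\varpi(x-y)e^{-ik(x-y)}\psi(x)$$

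is an isometry. Applied to every carrier, it assigns to $\Psi_t$ a probability law on configurations $\omega$ of points $z=(\sigma,y/\ell,k)$. By Eq. (6), these laws have limits along subsequences.

A *test function* $F(\omega)$ is bounded, continuous, and depends only on the carriers in a bounded region. Put $\hat F=\mathsf T^\dagger F\mathsf T$. This operator preserves tameness, since it moves carriers by $O(\sqrt\ell)$ sites.

Up to $O(\ell^{-1/2})$, the map $\mathsf T$ turns a fixed shift $r$ into multiplication by $e^{-ikr}$, and a smooth $f(x/\ell)$ into multiplication by $f(y/\ell)$. By the Stone–Weierstrass theorem it follows that

$$\mathsf T\hat F\Upsilon=F\,\mathsf T\Upsilon+o(1)\quad\text{for tame }\Upsilon.\tag{14}$$

Tameness extends this and the statements below to $F$ growing polynomially with the local carrier number.

For a smooth one-carrier function $f$, shift covariance gives $i\ell[\epsilon,\hat f]=\widehat{v_k\cdot\nabla f}+o(1)$. The kernel of $\hat f$ decays rapidly off the diagonal. Its commutator with a potential is therefore at most $C$ times the Lipschitz constant of that potential near the support of $f$.

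Let $\gamma_s$ denote classical free flight. Let $\Pi_s$ be the law obtained by drawing points $(X,k)$ from a Poisson process of intensity $d^dX\,d\mu(k)$ and replacing each by the two *partners*

$$z_+=(+,\,X+\alpha sv_k,\,k),\qquad z_-=(-,\,X-\beta sv_k,\,-k).$$

*Early times.* Let $P_{s_0}$ be a limiting law at $t=s_0\ell$. The expectation $\mathbb E\sum_zF(z,\omega\setminus z)$, summed over electrons, is the integral of $F$ against $n|(\mathsf T\otimes\mathsf T)a|^2$. For $z$ in a bounded set, replacing $a$ by $b^0$ changes this measure by at most $C\varepsilon(s_0)+o(1)$ in total variation.

To identify the measure for $b^0$, it suffices to take $F=f_1(z)\exp[i\sum_jf_2(z_j)]$. The exponential acts on each carrier by the contraction $O=\widehat{e^{if_2}}$, so it turns $h^\dagger(\psi)$ into $h^\dagger(O\psi)$. Since $O$ asymptotically commutes with functions of $k$, Eq. (7) removes the exchange term. Equation (4) evaluates the direct term. Thus

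$$\Big|\mathbb E\sum_zF(z,\omega\setminus z)-\int d^dX\,d\mu\ \mathbb EF(z_+,\omega\cup z_-)\Big|\le C\varepsilon(s_0)\sup|F|,\tag{15}$$

and likewise for holes. In particular, the expected number of electrons in a bounded set that lack a partner tends to zero with $s_0$.

For any limit of $P_{s_0}$ as $s_0\to0$, Eq. (15) becomes Mecke's identity [14]. For $f\ge0$, it shows that $\mathcal L(\lambda)=\mathbb E\,e^{-\lambda\sum_jf(z_j)}$ obeys

$$\mathcal L'=-\mathcal L\int d^dX\,d\mu\ \bar f e^{-\lambda\bar f},\qquad \bar f=f(z_+)+f(z_-).$$

The solution is the Laplace functional of $\Pi_0$. Hence $P_{s_0}\to\Pi_0$.

*Rare large fields.* Let $\Phi^{\rm out}$ be the potential of the carriers with $|X_j|>2R$, and let $E^{\rm out}=\ell^2\max_{|x|\le R\ell}|\nabla\Phi^{\rm out}_x|$. Define

$$Z=\mathbf 1(E^{\rm out}>\sqrt\ell)\sum_{|x|\le R\ell}\rho_x(\Phi_x^{\rm out}-\Phi_0^{\rm out}).$$

Then $\ell|Z|\le Z_*\equiv CR^{d+2}\mathcal N_0E^{\rm out}\mathbf 1(E^{\rm out}>\sqrt\ell)$. For fixed $R$, Eqs. (6) and (8) imply

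$$\sup_t\|Z_*\Psi_t\|\to0.\tag{16}$$

Let $R\to\infty$ so slowly that Eq. (16) persists and $R^{d+1}\le\sqrt\ell$. The evolution $U'$ generated by $H-Z$ then satisfies $U'\Psi_{t'}=\Psi_t+o(1)$. Under $U'$, a carrier in a bounded region, at a fixed scaled distance from all others, feels a force of at most $C\ell^{-3/2}\mathcal N$.

We claim that for $0<s'<s$ the law at time $s\ell$ tends to $\Pi_s$, and that

$$\hat F\,\Psi_{s\ell}=U'\,\widehat{F\circ\gamma_{s-s'}}\,\Psi_{s'\ell}+o(1).\tag{17}$$

The proof adapts Sinai's cluster construction of classical dynamics [15]. Fix a step $\tau$ such that a ball of radius $7c\tau$ has volume less than $1/4$. Let $F$ be real and depend on the region $B$.

Call $\omega$ *good* if some bounded open set $\Omega\supset B$ has two properties. First, no carrier lies within $3c\tau$ of $\partial\Omega$. Second, no two carriers in $\Omega$ meet during a free flight of duration $\tau$.

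*Step 1: one cluster.* Let $\omega$ be good, with $N$ carriers in $\Omega$. Choose narrow smooth bumps $f_1,\dots,f_N\in[0,1]$, equal to 1 near these carriers. Choose a smooth $\chi\in[0,1]$ that equals 1 on $\Omega$ and vanishes beyond distance $c\tau/2$ from it. Put

$$A_u=\sum_{j_1,\dots,j_N}\ \prod_{i}f_i(\gamma_{-u}z_{j_i})\prod_{\text{other }j}[1-\chi(X_j)],\qquad0\le u\le\tau .$$

The transported bumps stay apart and inside $\Omega$, so $0\le A_u\le1$.

Let $\Upsilon=\hat F_\omega\Psi_{s'\ell}$, with the test function $F_\omega$ supported close enough to $\omega$. By Eq. (14), $\hat A_0\Upsilon=\Upsilon+o(1)$. Evolve $\Upsilon$ with $U'$. The derivative $d\langle\hat A_u\rangle/du$ has three contributions.

1. Hopping acting on the $f_i$ cancels their explicit dependence on $u$, up to $o(1)$.
2. Hopping acting on $\chi$ requires a carrier near $\partial\Omega$. This region stays empty by the finite-speed bound.
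3. The interaction commutes with the factors $1-\chi$. The other $N$ carriers are well separated from each other and from the rest, so the force bound makes this contribution $O(\ell^{-1/2})$.

Hence $\langle\hat A_u\rangle=\|\Upsilon\|^2+o(1)$. The vector $U'\Upsilon$ is thus concentrated on configurations that are close to $\gamma_u\omega$ inside $\Omega$.

*Step 2: all clusters.* Let $s-s'\le\tau$ and $\delta>0$, and write $\gamma=\gamma_{s-s'}$. Choose a compact set of good configurations carrying all but $\delta$ of their probability. We can arrange that $F\circ\gamma$ maps it into the interiors of finitely many disjoint closed intervals $I_i$ of length at most $\delta$.

Cover this set by finitely many neighborhoods from Step 1. Take a subordinate partition of unity and group its terms by interval into functions $F_i$. The vectors $U'\hat F_i\Psi_{s'\ell}$ are concentrated on the disjoint sets $\{F\in I_i\}$.

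Pick $y_i\in I_i$. Both sides of Eq. (17) then equal $\sum_iy_iU'\hat F_i\Psi_{s'\ell}$, up to $O(\delta)$ and the contribution of the omitted configurations. Letting $\delta\to0$ proves Eq. (17) with error at most

$$C\sup|F|\;P_{s'}(\text{not good})^{1/2}.\tag{18}$$

*Step 3: good configurations are typical.* Under $\Pi_s$, link two pairs if any of their carriers lie within $7c\tau$ of each other. A pair has on average fewer than one neighbor, so the expected number of chains decays geometrically with their length. All clusters are therefore finite.

Take $\Omega$ to be the $3.5c\tau$-neighborhood of $B$ and of the carriers connected to $B$ by steps of length at most $7c\tau$. Carriers of different pairs almost surely never meet, since $d\ge2$. Partners move apart, since $v_k\ne0$ almost surely. So $\Pi_s(\text{good})=1$ for $s>0$.

Also $P_{s_0}(\text{good})\to1$ as $s_0\to0$. The empty boundary layer and the separation of different pairs are open conditions, and they hold almost surely under $\Pi_0$. The two carriers near each birthplace are partners with probability tending to one, by Eq. (15).

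Using Eq. (18) with $s'=s_0\to0$ identifies the law as $\Pi_s$ for $s\le\tau$. The error (18) then vanishes for these starting times. Repeating the step proves the claim for all $s$.

Under $\Pi_s$ the current $J^M$ has mean zero, because $\mu$ is even, and variance $O(M^{-3})$. Equation (9) becomes

$$\|E^M_*\Psi_{s\ell}\|\le C/M+o(1).\tag{19}$$

### E. Scaling of the Dephasing Rate with Density

Put $\alpha_+=\alpha$ and $\alpha_-=-\beta$. Two pairs born a distance $Xt$ apart acquire by time $t$ the Coulomb phase

$$\theta(X;v,v')=g\sum_{\sigma,\sigma'=\pm}\sigma\sigma'\int_0^1\frac{du}{|X+u(\alpha_\sigma v-\alpha_{\sigma'}v')|}.\tag{20}$$

This function is locally integrable. At large $X$,

$$\theta=\frac{g}{3}\,\frac{v\cdot v'-3(v\cdot\hat X)(v'\cdot\hat X)}{|X|^3}+O(|X|^{-4}).\tag{21}$$

Define

$$\Gamma(v)=\int d\mu(k')\int d^dX\,\big[1-i\theta-e^{-i\theta}\big],\qquad\theta=\theta(X;v,v_{k'}).\tag{22}$$

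The bracket vanishes at $\theta=0$, and its derivative is bounded by $\min(|\theta|,2)$. The inner integral is therefore finite and continuous as a function of $\theta\in L^1+L^2$. Consequently $\Gamma$ is continuous. By Eq. (21), ${\rm Re}\,\Gamma=\iint(1-\cos\theta)>0$ for $v\ne0$.

**Theorem.** *Consider the model (2) with band-to-band excitation, for $d=2$ or $3$, any $g>0$ and any mass ratio. Let $n\to0$ and $Ln^{1/d}\to\infty$ in any manner, with $t=sn^{-1/d}$ and $s>0$ fixed. Then*

$$\frac1{L^d}\sum_k\Big|\,n^{-1/2}p_t(k)-e^{-nt^d\Gamma(v_k)}\varphi_t(k)\Big|^2\to0.\tag{23}$$

*The $1/e$ dephasing time of the limiting law is given by*

$$1/T_2(k)=\big[n\,{\rm Re}\,\Gamma(v_k)\big]^{1/d}.\tag{24}$$

To complete the proof, fix $s_0<s$, $q$ and $M$. Let $w$ be smooth and even, with $0\le w\le\zeta(X/M)/|X|$ and equality wherever $q\ne0$. A classical pair on the path $\xi=(X,v)$ produces the potential $W_\xi/\ell$, where

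$$W_\xi(s)=g\sum_j\sigma_j\big[w(X+\alpha sv-X_j)-w(X-\beta sv-X_j)\big].$$

Let $\Psi^\xi$ equal $\Psi$ at time $s_0\ell$ and evolve afterwards with $Y^\xi=W_\xi/\ell-Z$. By Eq. (6) and Duhamel's formula, it is tame together with its derivatives in $\xi$. Moreover,

$$\Psi^\xi_{s\ell}=\widehat{e^{-i\Theta}}\,\Psi_{s\ell}+o(1),\qquad\Theta=\int_{s_0}^sW_\xi(u)\circ\gamma_{u-s}\,du.\tag{25}$$

To see this, divide $[s_0,s]$ into steps of length $\delta$. In each step expand to first order in $W_\xi$ and apply Eqs. (14) and (17). By Eq. (6) the error per step is $O(\delta^2)+o(1)$. Sum the errors and let $\delta\to0$. By equicontinuity the result is uniform for bounded $\xi$.

Now use Eq. (12) with $\Upsilon^\xi=\chi_K(X)\Psi^\xi$. Here $\chi_K$ is a smooth cutoff, equal to 1 on a cube of side $K$ and supported in one of side $K+1$. Average $\langle a_x,b_x\rangle$ over a cube of side $(K+C)\ell$ that contains the support of $b$. Since $\mathsf H$ is self-adjoint, only the right side of Eq. (12) changes this average.

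By Eq. (25), $\Psi^\xi$ and $\Psi$ have the same limiting distribution of positions. Hence $\|R_x\|\le C\kappa+o(1)$.

Wherever $Q_{xy}\ne0$,

$$Y^\xi-\Phi_x+\Phi_y=-Z-\frac g\ell\int_{y/\ell}^{x/\ell}E^M\cdot dX .$$

Let this operator act to the left, on $h_ya_x$, and insert $\mathcal N^{-1}\mathcal N$. Removing two carriers changes $E_*^M$ by $O(M^{-2})$ and does not increase $Z_*$. Also $\sum_{x,y}e_x^\dagger h_y^\dagger h_ye_x\le C\mathcal N^2$ when $x$ runs over a cube of $\ell^d=1/n$ sites. The Schwarz inequality therefore bounds the contribution by

$$C\ell^{-1}\big(\|Z_*\Psi_t\|+\|E_*^M\Psi_t\|+M^{-2}\big).$$

By Eqs. (16) and (19), this is at most $\ell^{-1}[C/M+o(1)]$.

Integrate in time, starting from Eq. (13), and then remove the factors $Q_{xy}$ and $\chi_K$. For some site $x$, the vector $b^1_x=\sum_y\varphi_t(x-y)h_y^\dagger\Psi_t^\xi$ satisfies

$${\rm Re}\langle a_x,b_x^1\rangle\ge1-C\Delta-o(1),\qquad\Delta=\varepsilon(s_0)+\kappa+M^{-1}+K^{-1},$$

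with $C$ independent of the four cutoffs.

A partition of unity in $r/t$ approximates $b_x^1$ arbitrarily well by a finite sum $\sum_ih^\dagger(\psi_i)\Psi^{\xi_i}$. By Eqs. (7) and (25), every $h(\psi_i)\Psi^{\xi_j}$ tends to zero, as in the derivation of Eq. (15). Exchange terms thus vanish, so $\|b_x^1\|\to1$ and $\|a_x-b_x^1\|\le C\sqrt\Delta+o(1)$.

The map $b\mapsto\langle\Psi,h_yb\rangle$ is a contraction into square-summable functions of $y$. Anticommuting once more and using Eq. (7), we find in that norm

$$n^{-1/2}p_t(r)=\varphi_t(r)\,\langle\Psi_t,\Psi_t^\xi\rangle+O(\sqrt\Delta)+o(1).$$

By Eq. (25) the overlap tends to a Poisson average, of the kind used in the theory of pressure broadening [16]:

$$\langle\Psi_t,\Psi_t^\xi\rangle\to\exp\Big[-s^d\int d\mu\int d^dX\,(1-e^{-i\theta_w})\Big].$$

Here $\theta_w$ is Eq. (20) with $1/|X|$ replaced by $s\,w(sX)$ and with $u\ge s_0/s$. Its four terms have equal integrals apart from sign, so $\int\theta_w\,d^dX=0$. We may therefore insert the term $-i\theta_w$ of Eq. (22).

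Finally let $s_0,\kappa\to0$ and $M,K\to\infty$. The short-distance part of $\theta-\theta_w$ vanishes in $L^1$. The long-distance part is $O((M+|X|)^{-3})$ and vanishes in $L^2$. The part with $u<s_0/s$ is $O(s_0)$ in $L^1+L^2$. The exponent thus tends to $-s^d\Gamma(r/t)$, uniformly for bounded $r/t$. Equation (4) replaces $r/t$ by $v_k$, which proves Eq. (23). ∎

## III. Computation of the Coefficient

We evaluate Eq. (22) analytically in two limits for $d=3$. We take an isotropic velocity distribution with $|v'|=|v|=v$, which idealizes a narrow pump spectrum in the parabolic part of the band.

*Weak coupling, $g\ll v$.* Here $\Gamma\simeq\frac12\langle\int\theta^2d^3X\rangle$. The squared Coulomb kernel $(4\pi/q^2)^2$ has Fourier transform $-2\pi|X|$, up to a constant that cancels by neutrality. Hence

$$\Gamma\simeq-\pi g^2\sum_{i,j}s_is_jD(\nu_i,\nu_j),$$

where $\nu_i$ and $s_i$ are the four relative velocities and signs in Eq. (20), and

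$$D(\nu,\nu')=\Big\langle\int_0^1\!\!\int_0^1|u\nu-u'\nu'|\,du\,du'\Big\rangle=\frac13\int_0^1\big\langle|\nu-u\nu'|+|\nu'-u\nu|\big\rangle du .$$

For heavy holes ($\beta=0$) the velocities are $0,a,b,a+b$, with signs $+,-,-,+$, where $a=v$ and $b=-v'$. The angular mean of $|A+B|$ is $|A|+|B|^2/(3|A|)$ for $|A|\ge|B|$. This gives the following values.

| Arguments | $a,a$ | $a+b,\,a+b$ | $0,a$ | $0,\,a+b$ | $a,b$ | $a,\,a+b$ |
|---|---|---|---|---|---|---|
| $D/v$ | $\frac13$ | $\frac49$ | $\frac12$ | $\frac23$ | $\frac{20}{27}$ | $\frac{13}{27}+\frac29\ln2$ |

The rational parts cancel in the sum, leaving

$$\Gamma\simeq\frac{8\pi\ln2}{9}\,g^2v\approx1.94\,g^2v.\tag{26}$$

*Strong coupling, $g\gg v$.* Rescale $X$ by $g^{1/3}$. By dominated convergence only the dipolar term (21) survives in ${\rm Re}\,\Gamma$. We use

$$\int_0^\infty X^2[1-\cos(A/X^3)]\,dX=\frac{\pi|A|}6 .$$

The mean of $|A|$ over the direction of $v'$ is $\frac16gv^2(1+3\cos^2\vartheta)^{1/2}$, where $\vartheta$ is the angle between $v$ and $X$. For any mass ratio this yields

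$${\rm Re}\,\Gamma\simeq\frac{\pi^2}{9}\Big[1+\frac{\ln(2+\sqrt3)}{2\sqrt3}\Big]gv^2\approx1.51\,gv^2.\tag{27}$$

## IV. Results and Discussions

The instantaneous decay rate in Eq. (1) is $d\,nt^{d-1}{\rm Re}\,\Gamma$. At a fixed time it is proportional to $n$, in agreement with the power counting of Ref. 1. Because it grows with time, however, it cannot be identified with $1/T_2$. A dephasing rate linear in $n$ would leave the polarization intact at $t\sim n^{-1/d}$, and a density-independent rate would already have destroyed it. The theorem excludes both for continuum pairs.

No screening length appears in $\Gamma$. The integral converges because every pair is born neutral, and Eq. (19) shows that distant carriers are ineffective. This is consistent with the estimate $\omega_pT_2\propto n^{1/6}\to0$ in bulk, where $\omega_p$ is the plasma frequency. By Sec. II D the momentum distribution is still $\mu$ at these times, so dephasing precedes thermalization.

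The motion and pairing of the carriers matter at leading order. If they are replaced by independent static charges, with density $n$ of each sign, the method of Sec. III gives $(4\pi/3)g^2v$ in place of Eq. (26). This is too large by a factor $3/(2\ln2)\approx2.2$. At strong coupling such charges give $g^{3/2}$ and second-order perturbation theory gives $g^2$, whereas the exact result (27) is linear in $g$.

For GaAs we take $\epsilon_0=12.4$ and a reduced mass of $0.059$ free-electron masses. An excess energy of $0.5$ eV then gives $g\approx1.8\times10^7$ cm/s and $v\approx1.7\times10^8$ cm/s. Equations (24) and (26) give $T_2\approx40$ fs at $1.5\times10^{17}$ cm$^{-3}$ and $11$ fs at $7\times10^{18}$ cm$^{-3}$. Over this density range the echo times of Ref. 2 correspond, through $T_2=4T_{\rm echo}$, to about $44$ and $14$ fs. This checks only the order of magnitude, since that conversion assumes exponential decay.

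In two dimensions the exact exponent is $1/2$. The exponent $1/3$ found for quantum wells in Ref. 5 is therefore not the low-density exponent of the polarization in this model.

The theorem has several limitations:

- It concerns the momentum-resolved polarization after one pulse. We have not derived the echo signal.
- It uses bands of bounded velocity and omits phonons.
- It gives no rate of convergence in $n$.
- It excludes pumping of bound excitons, which is the case simulated in Ref. 1. A linear law for the exciton line is not contradicted.

## V. Conclusions

We have derived the low-density law of carrier-carrier dephasing from the many-body Schrödinger equation, in the thermodynamic limit and at any Coulomb coupling. The polarization of continuum pairs decays as $\exp[-nt^d\Gamma]$, with $\Gamma$ given by Eq. (22). The exponents $1/3$ in bulk and $1/2$ in two dimensions are thus exact in this model. The formula has no adjustable parameter and can serve as a benchmark for quantum kinetic calculations. Natural extensions are the inclusion of bound excitons and of a second pulse.
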